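# Sharp distortion bounds for embeddings of C(K)-spaces and Cantor–Bendixson derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an embedding of $C(K)$ into $C(L,E)$ with distortion less than $2m+1$ forces the derivative $L^{(\beta)}$ to dominate $K^{(\beta m)}$ in the sense of relative cellularity, for every ordinal $\beta$. This replaces the constant $\max\{3,(2n+2-k)/k\}$ in a theorem of Rondoš by $2\lfloor n/k\rfloor+1$, under weaker hypotheses. The new constant is optimal for all values of the parameters. We then compute the least distortion of an embedding of any separable $C(K)$ into any infinite-dimensional $C(L)$, and obtain new exact Banach–Mazur distances. We also answer Rondoš's questions about the role of cotype and about the cardinality, weight and spread of derivatives.

## 1. Introduction

Compact spaces are nonempty and Hausdorff, and Banach spaces are real. An *embedding* $T$ is a linear isomorphic embedding, and its *distortion* is $\|T\|\|T^{-1}\|$. We write $K^{(\beta)}$ for the Cantor–Bendixson derivatives, $K^{(\infty)}$ for the perfect kernel, and $\beta m=\beta+\dots+\beta$ ($m$ terms). Put
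$$D_m=m+\sqrt{(m-1)(m+3)}.$$

For $A\subset K$, let $c_{\rm pf}(A,K)$ be the supremum of $|I|$ over all point-finite families $(U_i)_{i\in I}$ of open subsets of $K$, each meeting $A$. Define $c_{\rm pb}(A,K)$ in the same way using *point-bounded* families: those for which there is $r\in\mathbb N$ such that each point lies in $U_i$ for at most $r$ indices $i$. Both cardinals are infinite when $A\ne\emptyset$, and $c_{\rm pb}(A,K)\le c_{\rm pf}(A,K)\le\aleph_0|A|$. For infinite $K$ these are the invariants introduced in [R].

### Previous results

The main theorem of Rondoš [R, Theorem 1.2] is as follows. Let $T:C(K)\to C(L,E)$ be an embedding, let $n\ge k\geq 1$, and let $L^{(\omega^\alpha k)}$ be infinite. Suppose that either

* $E$ has finite cotype and $c_{\rm pb}(K^{(\omega^\alpha n)},K)>c_{\rm pb}(L^{(\omega^\alpha k)},L)$, or
* $E$ contains no copy of $c_0$ and $c_{\rm pb}(K^{(\omega^\alpha n)},K)>c_{\rm pf}(L^{(\omega^\alpha k)},L)$.

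Then
$$\|T\|\|T^{-1}\|\ge\max\{3,(2n+2-k)/k\}.\tag{1}$$

From this he deduces [R, Theorem 1.3] that if $C(K)$ embeds into $C(L,E)$ and $E$ has finite cotype, then for every $\alpha$,
$$\min_{\beta<\omega^\alpha}c_{\rm pb}(K^{(\beta)},K)\le\min_{\beta<\omega^\alpha}c_{\rm pb}(L^{(\beta)},L).\tag{2}$$
For $E$ without copies of $c_0$ he obtains (2) with $c_{\rm pf}$ on the right-hand side. He leaves open whether (2) itself holds for such $E$, and whether $c_{\rm pb}$ can be replaced by cardinality, weight or spread.

The other relevant results are these.

* Gordon [G] proved that an embedding $C(K)\to C(L)$ of distortion less than $3$ forces $|K^{(\beta)}|\le|L^{(\beta)}|$ for all $\beta$.
* Rondoš and Sobota [RSb, Theorem A] proved a converse, which we shall use: *if $K$ is metrizable and $|K^{(\beta)}|\le|L^{(\beta)}|$ for all $\beta$, then $C(K)$ embeds isometrically into $C(L)$.*
* Rondoš and Somaglia [RSm] proved the lower bound $\max\{3,(2n-k)/k\}$ when $n>k$, the height of $K$ exceeds $\omega^\alpha n$, and the height of $L$ lies in $(\omega^\alpha k,\omega^\alpha(k+1)]$. This extends work of Candido and Galego [CG].
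* The equality $d_{BM}(C[1,\omega^m],C[1,\omega])=D_m$ is due to Candido and Galego [CG] (upper bound) and Malec and Piasecki [MP] (lower bound); see also [KP]. Cúth, Havelka, Rondoš and Sarı [CHRS] extended it to $d_{BM}(C[1,\omega^{\beta m}],C[1,\omega^\beta])=D_m$ for countable $\beta=\omega^\delta$.

### New results

**Theorem A.** *Let $K,L$ be compact, let $E$ contain no copy of $c_0$, and let $m\ge1$. Suppose that $C(K)$ embeds into $C(L,E)$ with distortion less than $2m+1$. Then for every ordinal $\beta$:*

*(a) $c_{\rm pf}(K^{(\beta m)},K)\le c_{\rm pf}(L^{(\beta)},L)$.*

*(b) If $E$ has finite cotype or is separable, then $c_{\rm pb}(K^{(\beta m)},K)\le c_{\rm pb}(L^{(\beta)},L)$.*

*(c) If $E=\mathbb R$ and $L^{(\beta)}$ is finite, then $|K^{(\beta m)}|\le|L^{(\beta)}|$.*

*This is sharp. For all $\beta\ge1$, $\gamma<\beta(m+1)$ and infinite $\kappa$, there are compact $K,L$ such that $c_{\rm pb}(K^{(\gamma)},K)\ge\kappa$, the set $L^{(\beta)}$ is countably infinite, and $C(K)$ embeds into $C(L)$ with distortion at most $2m+1$.*

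**Corollary.** *(i) The bound (1) can be replaced by $2\lfloor n/k\rfloor+1$. This is best possible for every $\alpha,n,k$, already for $E=\mathbb R$.*

*(ii) If $C(K)$ embeds into $C(L,E)$ and $E$ contains no copy of $c_0$, then (2) holds with $c_{\rm pf}$ on both sides. If $E$ is also separable, then (2) holds as stated.*

For (i), take $\beta=\omega^\alpha k$ and $m=\lfloor n/k\rfloor$, and for sharpness take $\gamma=\omega^\alpha n$ and $\kappa=\aleph_1$. For (ii), note that $\beta<\omega^\alpha$ implies $\beta m<\omega^\alpha$. The new bound is strictly larger than (1) exactly when $n\ge2k$ and $k\nmid n+1$. For example, when $n=2k$ it is $5$ instead of $3+2/k$.

If $L$ is not scattered, every separable $C(K)$ embeds isometrically into $C(L)$. The next theorem treats all other infinite $L$.

**Theorem B.** *Let $K$ be compact and metrizable. Let $L$ be an infinite scattered compact space whose last nonempty derivative $L^{(\beta)}$ has $q$ points. Let $m\ge1$ be the least integer with $|K^{(\beta m)}|\le q$. If there is no such $m$, then $C(K)$ does not embed into $C(L)$. Otherwise the least distortion of an embedding is attained and equals*
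$$\begin{cases}D_m&\text{if }|K^{(\beta m)}|=q\text{ and }\beta=\omega^\delta k\text{ for some ordinal }\delta\text{ and integer }k\geq 1,\\ 2m-1&\text{in all other cases.}\end{cases}$$
*Moreover, for all countable $\beta=\omega^\delta k$ and all integers $k,m,q\ge1$,*
$$d_{BM}\big(C[1,\omega^{\beta m}q],\,C[1,\omega^\beta q]\big)=D_m.\tag{3}$$

The case $k=q=1$ of (3) is the result of [CHRS]. A new instance is $d_{BM}(C[1,\omega^4],C[1,\omega^2])=2+\sqrt5$. We do not determine all Banach–Mazur distances between these spaces.

The last theorem answers the two questions above negatively.

**Theorem C.** *(a) There are compact $K,L$, a reflexive space $E$ and an isometric embedding $C(K)\to C(L,E)$ such that $c_{\rm pb}(K^{(\infty)},K)=\mathfrak c$ and $c_{\rm pb}(L^{(\omega)},L)=\aleph_0$.*

*(b) There are compact $K,L$ with $C(K)$ isomorphic to $C(L)$ such that $K$ is perfect and has strictly larger cardinality, weight and spread than $L^{(3)}=L^{(\infty)}$. Also, metrizability of $K^{(\infty)}$ is not an isomorphic invariant of $C(K)$.*

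## 2. The main estimate

We use the following standard facts about derivatives.

* $(K^{(\gamma)})^{(\xi)}=K^{(\gamma+\xi)}$.
* $F^{(\xi)}\subset F\cap L^{(\xi)}$ for $F\subset L$, with equality when $F$ is open.
* Derivatives commute with finite unions of closed sets.
* If $F\subset L$ is closed, $\beta\ge1$ and $F^{(\beta)}=\emptyset$, then $F^{(\xi)}$ is finite for some $\xi<\beta$.

In this section $E$ contains no copy of $c_0$, and $T:C(K)\to C(L,E)$ is any bounded operator. By Pełczyński's theorem, each operator $f\mapsto Tf(y)$ is weakly compact. It is therefore completely continuous, by the Dunford–Pettis property of $C(K)$; see [AK, Chapter 5]. Hence
$$(f_n)\text{ bounded and pointwise null}\ \Longrightarrow\ \|Tf_n(y)\|\to0\text{ for every }y\in L.\tag{4}$$

A *$\gamma$-bump* is a continuous $g:K\to[0,1]$ such that the interior of $\{g=1\}$ meets $K^{(\gamma)}$. If an open set $U$ meets $K^{(\gamma)}$, there is a $\gamma$-bump vanishing off $U$.

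The estimates in [RSm] and [R] count how many members of a decreasing chain of bumps have a large image at a point $y$. We instead find, between two prescribed members of the chain, one function whose image at $y$ is small. This function may depend on $y$.

**Lemma 1.** *Let $\beta\ge1$, let $F\subset L$ be closed with $F^{(\beta)}=\emptyset$, let $Y\subset L$ be finite, and let $\varepsilon>0$. For every $(\gamma+\beta)$-bump $g$ there is a $\gamma$-bump $g'\le g$ such that:*

* *$\|Tg'(y)\|<\varepsilon$ for all $y\in Y$;*
* *for each $y\in F$ there is $h\in C(K)$ with $g'\le h\le g$ and $\|Th(y)\|<\varepsilon$.*

*Proof.* We use induction on $\beta$. Choose $\xi<\beta$ with $F^{(\xi)}$ finite. The interior of $\{g=1\}$ meets $K^{(\gamma+\xi+1)}$, so it contains infinitely many points of $K^{(\gamma+\xi)}$. It therefore contains infinitely many pairwise disjoint open sets meeting $K^{(\gamma+\xi)}$. Take a $(\gamma+\xi)$-bump supported in each. By (4), one of these bumps, say $g_1\le g$, satisfies $\|Tg_1(y)\|<\varepsilon$ on the finite set $F^{(\xi)}\cup Y$.

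If $\xi=0$, take $g'=h=g_1$. Otherwise put $F_1=\{y\in F:\|Tg_1(y)\|\ge\varepsilon\}$. Then $F_1^{(\xi)}\subset F_1\cap F^{(\xi)}=\emptyset$. Apply the inductive hypothesis to $\xi,F_1,Y,g_1$ to obtain $g'$. It supplies $h$ for $y\in F_1$. For $y\in F\setminus F_1$ take $h=g_1$. ∎

The coefficients in the next proof go back to Gordon [G] and Candido–Galego [CG].

**Lemma 2.** *Let $\beta,m\ge1$, let $F\subset L$ be closed, let $\eta>0$, and let $g_0$ be a $(\gamma+\beta m)$-bump. Suppose that $\|Th(y)\|<\eta$ whenever $0\le h\le g_0$ and $y\in F^{(\beta)}$. Then there is a $\gamma$-bump $g\le g_0$ with*
$$\|Tg(y)\|\le\frac{\|T\|+2m\eta}{2m+1}\qquad(y\in F).$$

*Proof.* We choose $(\gamma+\beta(m-j))$-bumps $g_j\le g_{j-1}$ for $j=1,\dots,m$. Given $g_{j-1}$, the closed set
$$F_j=\{y\in F:\|Tg_{j-1}(y)\|\ge\eta\}$$
misses $F^{(\beta)}$, so $F_j^{(\beta)}=\emptyset$. Let $g_j$ be given by Lemma 1 for $F_j$, $g_{j-1}$ and $\varepsilon=\eta$. Put $f=g_0+2\sum_{j=1}^mg_j$.

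Fix $y\in F$. For each $j$ there is $h_j$ with $g_j\le h_j\le g_{j-1}$ and $\|Th_j(y)\|<\eta$; when $y\notin F_j$, take $h_j=g_{j-1}$. Since
$$0\le\sum_{j=1}^m(h_j-g_j)\le\sum_{j=1}^m(g_{j-1}-g_j)\le g_0,$$
we have
$$\Big|g_0+2\sum_{j=1}^m(g_j-h_j)\Big|\le g_0.\tag{5}$$
Thus $\|f-2\sum_jh_j\|\le1$, and so $\|Tf(y)\|\le\|T\|+2m\eta$. Take $g=f/(2m+1)$. It is a $\gamma$-bump because $g_m\le g\le g_0$. ∎

We shall also need the following consequence, which is essentially [RSm, Proposition 2.4(a)].

**Lemma 3.** *Let $\tau=\omega^\delta$, let $F\subset L$ be closed with $F^{(\tau)}=\emptyset$, and let $\varepsilon>0$. For every $(\gamma+\tau)$-bump $g$ there is a $\gamma$-bump $h\le g$ with $\|Th(y)\|<\varepsilon$ on $F$.*

*Proof.* If $\tau=1$, then $F$ is finite, and we use Lemma 1 with $Y=F$. Otherwise $F^{(\xi)}=\emptyset$ for some $1\le\xi<\tau$, and $\xi m<\tau$ for all $m$. Apply Lemma 2 with $\beta=\xi$, $\eta=\varepsilon/2$ and $m$ large. ∎

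## 3. The inequalities in Theorem A

Normalize the embedding so that $\|f\|\le\|Tf\|\le D\|f\|$, where $D<2m+1$. Fix $\eta\in(0,1)$ with $D+2m\eta<2m+1$.

**Claim.** *If an open set $U$ meets $K^{(\beta m)}$, there are a continuous $f:K\to[0,1]$ vanishing off $U$ and a point $y\in L^{(\beta)}$ with $\|Tf(y)\|\ge\eta$.*

Take a $\beta m$-bump $g_0$ vanishing off $U$. If $\beta=0$, then $f=g_0$ works. If $\beta\ge1$ and the claim fails, Lemma 2 with $F=L$ and $\gamma=0$ gives $g$ with $\|g\|=1$ and $\|Tg\|<1$. This contradiction proves the claim.

Let $(U_i)_{i\in I}$ be a nonempty family of open sets meeting $K^{(\beta m)}$, and choose $f_i,y_i$ by the claim. The open sets $V_i=\{y:\|Tf_i(y)\|>\eta/2\}$ all meet $L^{(\beta)}$.

**(a)** If $(U_i)$ is point-finite, every sequence of functions $f_i$ with distinct indices is pointwise null. By (4), $(V_i)$ is point-finite. So $|I|\le c_{\rm pf}(L^{(\beta)},L)$.

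**(b)** Suppose each point of $K$ lies in at most $r$ of the sets $U_i$. For all finite $J\subset I$, all signs and all $y\in L$,
$$\Big\|\sum_{i\in J}\pm Tf_i(y)\Big\|\le rD.\tag{6}$$
Suppose $E$ has cotype $p$ with constant $c$. If $y\in\bigcap_{i\in J}V_i$, then $|J|^{1/p}\eta/2\le crD$. So $(V_i)$ is point-bounded, as in [R].

Suppose instead that $E$ is separable. Cover $\{e:\|e\|\ge\eta\}$ by countably many open balls $B_n$ of radius $\eta/2$ centred in this set. Put $I_n=\{i:Tf_i(y_i)\in B_n\}$. The open sets $(Tf_i)^{-1}(B_n)$, $i\in I_n$, meet $L^{(\beta)}$. If $y$ lies in those indexed by a finite nonempty $J\subset I_n$, then the average of the vectors $Tf_i(y)$, $i\in J$, lies in $B_n$. Its norm exceeds $\eta/2$, so (6) gives $|J|\le2rD/\eta$. Hence $|I_n|\le c_{\rm pb}(L^{(\beta)},L)$. This cardinal is infinite, so it also bounds $|I|$.

**(c)** For $\beta=0$, compare dimensions. Let $\beta\ge1$, $Y=L^{(\beta)}$ and $q=|Y|$. Suppose that $K^{(\beta m)}$ has more than $q$ points, and choose disjointly supported $\beta m$-bumps $u_0,\dots,u_q$. Some combination $u=\sum s_lu_l$ with $\max|s_l|=1$ satisfies $Tu|_Y=0$. After relabelling and changing sign, $s_0=1$. Put $g_0=u_0$ and $v=u-g_0$, so that $|v|+g_0\le1$.

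For $j=1,\dots,m$, use Lemma 1 with $\varepsilon=\eta$ to choose $\beta(m-j)$-bumps $g_j\le g_{j-1}$. At step $j$ use the finite set $Y$ and the closed set $F_j$, where
$$F_1=\{|Tu|\ge\eta\},\qquad F_j=\{|Tg_{j-1}|\ge\eta\}\quad(j\ge2).$$
Each $F_j$ misses $Y$, so the lemma applies. The function $f=u+2\sum_{j=1}^m g_j$ has norm $2m+1$.

Fix $y\in L$. For $j\ge2$, choose $h_j$ between $g_j$ and $g_{j-1}$ with $|Th_j(y)|<\eta$. If $y\in F_1$, choose $h_1$ in the same way. Then (5) gives
$$\Big|f-2\sum_{j\ge1}h_j\Big|\le|v|+g_0\le1.$$
If $y\notin F_1$, then $|Tu(y)|<\eta$, and (5) with $h_1=g_0$ gives
$$\Big|f-2u-2\sum_{j\ge2}h_j\Big|\le|v|+g_0\le1.$$
In both cases $|Tf(y)|\le D+2m\eta<2m+1$. This contradicts $\|Tf\|\ge\|f\|$. ∎

## 4. Constructions

We use a Bessaga–Pełczyński type decomposition [BP]. Let $K=K_0\supset\dots\supset K_n$ be compact spaces with continuous retractions $r_j:K_{j-1}\to K_j$. Put $X_j=K_{j-1}\setminus K_j$. Let $X$ be the topological sum of $X_1,\dots,X_n$, and let $\widehat X=X\cup\{\infty\}$ be its one-point compactification.

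For $f\in C(K)$ put $\Delta_jf=f-f\circ r_j$ on $K_{j-1}$. This function vanishes on $K_j$, so we may regard it as an element of $C_0(X_j)$. The map
$$f\mapsto(f|_{K_n},\Delta_1f,\dots,\Delta_nf)$$
is an isomorphism of $C(K)$ onto $C(K_n)\oplus C_0(X)$. For $n=1$ its inverse is $(g,h)\mapsto g\circ r_1+h$, and the general case follows by iteration. If $x_0\in K$ and $x_j=r_j(x_{j-1})$, then
$$f(x_0)=f(x_n)+\sum_{j=1}^n\Delta_jf(x_{j-1}).\tag{7}$$
Define $Sf$ to be $f$ on $K_n$, $\frac12\Delta_jf$ on $X_j$, and $0$ at $\infty$. By (7), $\|Sf\|\le\|f\|\le(2n+1)\|Sf\|$. Thus
$$C(K)\text{ embeds into }C(K_n\sqcup\widehat X)\text{ with distortion at most }2n+1.\tag{8}$$
If $K_j=K^{(\beta j)}$ for all $j$, then $X^{(\beta)}=\emptyset$, and so $\widehat X^{(\beta)}\subset\{\infty\}$.

The retractions exist in compact ordinal intervals. To retract onto a nonempty closed set $A$, send $x$ to the least $a\in A$ with $a\ge x$, or to $\max A$ if there is none.

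### Sharpness in Theorem A

We may assume $\beta m\le\gamma<\beta(m+1)$. Let $K$ be the one-point compactification of the sum of $\kappa$ copies of $[1,\omega^\gamma]$. These copies show that $c_{\rm pb}(K^{(\gamma)},K)\ge\kappa$.

Apply (8) with $n=m$ and $K_j=K^{(\beta j)}$, retracting inside each copy and fixing the point at infinity. Since $K^{(\gamma+1)}$ is a singleton, $(K_m\sqcup\widehat X)^{(\beta)}$ has at most two points. So $L=K_m\sqcup\widehat X\sqcup[1,\omega^{\beta+1}]$ is as required. This completes the proof of Theorem A. ∎

### Upper bounds in Theorem B

By the theorem of Rondoš and Sobota, $C(M)$ embeds isometrically into $C(L)$ whenever $M$ is a countable compact space with $|M^{(\beta)}|\le q$.

Suppose that $m$ exists. Then $K$ is scattered and metrizable, hence countable. By the Mazurkiewicz–Sierpiński theorem it is homeomorphic to an ordinal interval. If $m=1$, there is an isometric embedding, and $D_1=1$. Let $m\ge2$.

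*Case 1: $|K^{(\beta m)}|<q$.* Use (8) with $n=m-1$ and $K_j=K^{(\beta j)}$. The space $M=K_{m-1}\sqcup\widehat X$ satisfies $|M^{(\beta)}|\le|K^{(\beta m)}|+1\le q$. This gives distortion at most $2m-1$.

*Case 2: $\beta$ is not of the form $\omega^\delta k$.* Write $\beta=\beta_0+\rho$ with $\beta_0=\omega^\delta k$ and $0<\rho<\omega^\delta$. Since $\rho+\beta_0=\beta_0$, we have $\beta_0(m-1)+\beta=\beta m$. Use (8) with $n=m-1$ and $K_j=K^{(\beta_0j)}$. Now $\widehat X^{(\beta)}=\emptyset$, so $M=K_{m-1}\sqcup\widehat X$ satisfies $M^{(\beta)}=K^{(\beta m)}$. Again the distortion is at most $2m-1$.

*Case 3: $|K^{(\beta m)}|=q$.* Here $K$ is homeomorphic to $[1,\omega^{\beta m}q]$. We construct an isomorphism of $C(K)$ onto $C[1,\omega^\beta q]$ with distortion at most $D_m$, using the weights of [CG] and [CHRS]. This also gives the upper bound in (3). By taking finite $\ell_\infty$-sums we may assume $q=1$.

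Take $n=m$ and $K_j=K^{(\beta j)}$, so that $K_m=\{z\}$ is a singleton. The subspace $X_m\cup\{\infty\}$ of $\widehat X$ is a copy of $K_{m-1}$. Hence $\widehat X^{(\beta)}=\{\infty\}$, and $\widehat X$ is homeomorphic to $[1,\omega^\beta]$.

For $D>1$ we have
$$\frac2{D+1}+\frac{2(m-1)}{D-1}\le1\iff D\ge D_m,\tag{9}$$
with equality at $D=D_m$. Put $\lambda_m=2/(D_m+1)$ and $\lambda_j=2/(D_m-1)$ for $j<m$, so that $\sum\lambda_j=1$. Define an isomorphism $R$ of $C(K)$ onto $C(\widehat X)$ by
$$Rf(\infty)=f(z),\qquad Rf=f(z)+\lambda_j^{-1}\Delta_jf\ \text{ on }X_j.$$
On $X_j$ with $j<m$ we have $|Rf|\le(1+2/\lambda_j)\|f\|=D_m\|f\|$. On $X_m$ we have $\Delta_mf=f-f(z)$, so $|Rf|\le(2/\lambda_m-1)\|f\|=D_m\|f\|$. By (7), every value of $f$ is a convex combination of values of $Rf$, with weights $\lambda_j$. Thus $\|f\|\le\|Rf\|\le D_m\|f\|$. ∎

## 5. Lower bounds in Theorem B

Theorem A(c) shows that there is no embedding if $m$ does not exist. If $m\ge2$, then $|K^{(\beta(m-1))}|>q$, and Theorem A(c) gives the lower bound $2m-1$. The following proposition completes the proof of Theorem B, including (3).

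**Proposition 4.** *Let $\tau=\omega^\delta$, $\beta=\tau k$, $k\geq 1$ and $m\ge2$. Let $K,L$ be compact with $|K^{(\beta m)}|\ge|L^{(\beta)}|=q$, where $1\le q<\infty$. Then every embedding $T:C(K)\to C(L)$ has distortion at least $D_m$.*

*Proof.* Normalize so that $\|f\|\le\|Tf\|\le D\|f\|$. Since $D_m<2m+1$, we may assume $D<2m+1$.

Write $L^{(\beta)}=\{y_1,\dots,y_q\}$. Fix disjointly supported $\beta m$-bumps $u_1,\dots,u_q$, and let $A$ be the matrix with entries $A_{pl}=Tu_l(y_p)$. Put
$$a=\min\{\|As\|_\infty:\|s\|_\infty=1\}\in[0,D].$$
Fix a minimizer $s$. After relabelling and changing sign, $s_1=1$. Every row $p$ satisfies
$$|A_{p1}|-\sum_{l>1}|A_{pl}|\ \le\ |(As)_p|\ \le\ a\ \le\ \sum_l|A_{pl}|.\tag{10}$$
For the last inequality, apply $A$ to a norm-one vector annihilated by the other $q-1$ rows.

**Step 1: a chain of bumps.** This step adapts the counting argument of [RSm]. Fix $\varepsilon>0$, and put $n=mk$, $h_0=u_1$ and
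$$F_0=\{y\in L:\max_l|Tu_l(y)-A_{pl}|\ge\varepsilon\text{ for every }p\}.$$
The set $F_0$ is closed and misses $L^{(\beta)}$. We construct $\tau(n-i)$-bumps $h_i\le h_{i-1}$ for $1\le i\le n$ such that, with $F_i=\{|Th_i|\ge\varepsilon\}$,
$$\text{no point lies in more than }k\text{ of the sets }F_0,\dots,F_n.\tag{11}$$

At stage $i$, let $Z_r$ be the closed set of points lying in at least $r$ of $F_0,\dots,F_i$; in particular $Z_0=L$. We maintain the condition
$$Z_r\cap L^{(\tau(k+1-r))}=\emptyset\qquad(0\le r\le k+1).$$
It holds at stage $0$. If it holds at stage $i<n$, then the closed set
$$G=\bigcup_{r=0}^k\big(Z_r\cap L^{(\tau(k-r))}\big)$$
satisfies $G^{(\tau)}=\emptyset$. Lemma 3 gives $h_{i+1}$ with $F_{i+1}\cap G=\emptyset$. For $r\ge1$ the new $Z_r$ is $Z_r\cup(Z_{r-1}\cap F_{i+1})$, so the condition persists. At stage $n$, the case $r=k+1$ is (11).

**Step 2: a test function.** Let $\sigma\in\{0,1\}$. Suppose that numbers $t_0=\sigma,t_1,\dots,t_m$ satisfy
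$$2j-1\le t_j\le2j+1\qquad(0\le j\le m),\tag{12}$$
$$\sigma a+(t_1-t_0)\frac{D+a}2\le D,\qquad \sigma a+(t_j-t_{j-1})\frac{D-a}2\le D\quad(j\ge2).\tag{13}$$
We claim that $t_m\le D$.

Put $w_{jk}=t_j$, and $w_i=2j-1$ for $(j-1)k<i<jk$. By (12), $w_0\le\dots\le w_n$. Let
$$f=\sigma\sum_ls_lu_l+\sum_{i=1}^n(w_i-w_{i-1})h_i.$$
At a point where $h_n=1$ we have $f=t_m$. It therefore suffices to prove $|Tf(y)|\le D+O(\varepsilon)$ for all $y\in L$, with an implied constant depending only on $m$ and $q$, and to let $\varepsilon\to0$.

Fix $y$, and consider the blocks $B_j=\{(j-1)k+1,\dots,jk\}$ for $1\le j\le m$.

*Case 1: each $B_j$ contains an index $i_j$ with $y\notin F_{i_j}$.* Put $h_{n+1}=0$ and $N_i=|\{j:i_j\le i\}|$. Summation by parts gives
$$f-2\sum_{j=1}^mh_{i_j}=\sigma\sum_{l>1}s_lu_l+\sum_{i=0}^n(w_i-2N_i)(h_i-h_{i+1}).$$
If $N_i=j$, then $(j-1)k<i<(j+1)k$. So $w_i\in\{2j-1,t_j,2j+1\}$, and $|w_i-2N_i|\le1$. The displayed function thus has norm at most $1$, and $|Tf(y)|\le D+2m\varepsilon$.

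*Case 2: for some $j$, we have $y\in F_i$ for all $i\in B_j$.* By (11), $y$ lies in no other $F_i$. In particular $y\notin F_0$, so there is $p$ with $|Tu_l(y)-A_{pl}|<\varepsilon$ for all $l$. Write $b_i=Th_i(y)$. Then $|b_i|<\varepsilon$ for all $i\ge1$ outside $B_j$.

Let $i\in B_j$. The functions $u_2,\dots,u_q$, $h_0-h_1$, $h_1-h_i$ and $h_i$ are nonnegative, and their sum is at most $1$. Applying $T$ to a suitably signed sum of them gives
$$\sum_{l>1}|A_{pl}|+|A_{p1}-b_1|+|b_1-b_i|+|b_i|\le D+q\varepsilon.$$
If $j=1$, the triangle inequality and (10) yield $2|b_i|\le D+a+O(\varepsilon)$. If $j\ge2$, then $|b_1|<\varepsilon$, and the last inequality of (10) yields $2|b_i|\le D-a+O(\varepsilon)$. In either case, by (10) and (13),
$$|Tf(y)|\le\sigma a+(t_j-t_{j-1})\max_{i\in B_j}|b_i|+O(\varepsilon)\le D+O(\varepsilon).$$
This proves the claim.

**Step 3: choice of the parameters.** Suppose first that $a\le1$. Take $\sigma=1$ and
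$$t_j=2j-1+\frac{2(D-1)}{D+1}\qquad(j\ge1).$$
Condition (12) is clear, and (13) holds because $\frac{D-1}{D+1}\le\frac{D-a}{D+a}$. The inequality $t_m\le D$ reads
$$2(m-1)+\frac{2(D-1)}{D+1}\le D-1.$$
In particular $D>1$. Dividing by $D-1$ and using (9), we get $D\ge D_m$.

Suppose now that $a>1$. Take $\sigma=0$, $t_1=2D/(D+a)\in[1,2]$, and
$$t_j=\min\Big\{2j+1,\ t_1+\frac{2(j-1)D}{D-a}\Big\}\qquad(j\ge2),$$
where this means $t_j=2j+1$ if $a=D$. When $a<D$ we have $2D/(D-a)\ge2$, so (12) holds and $t_j-t_{j-1}\le2D/(D-a)$ for $j\geq 2$. This gives (13). When $a=D$, both conditions are immediate.

Since $t_m\le D<2m+1$, we conclude that $a<D$ and
$$\frac2{D+a}+\frac{2(m-1)}{D-a}\le1.$$
The left-hand side is increasing in $a\in[0,D)$, because $m\ge2$. Replacing $a$ by $1$ and using (9), we again get $D\ge D_m$. ∎

## 6. Proof of Theorem C

### (a) A reflexive counterexample

We use a Schreier-type family of finite sets, in the spirit of the non-uniform Eberlein compacta of [BS].

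**The compact spaces.** Let $\Gamma=[0,1]$, and identify subsets of $\Gamma$ with points of $\{0,1\}^\Gamma$. Let $\mathcal S_n$ consist of the sets $s\subset\Gamma$, including $\emptyset$, with $|s|\le n$ and $\operatorname{diam}s\le1/n$. Each $\mathcal S_n$ is compact and contains $\mathcal S_1$, and $\mathcal S_n^{(n+1)}=\emptyset$. The space $\mathcal S_1$ is the one-point compactification of a discrete set of size $\mathfrak c$.

Let $Z=Q\cup\{z_1,z_2,\dots\}$ be a compact metric space in which $Q$ is a Cantor set and the $z_n$ are distinct isolated points forming a dense set. Put
$$K=\mathcal S_1\times Z,\qquad L=K\cup\bigcup_n(\mathcal S_n\times\{z_n\}),\qquad \mathcal S=\bigcup_n\mathcal S_n.$$
Two distinct points of $\Gamma$ lie together in a member of $\mathcal S_n$ for only finitely many $n$. It follows that $\mathcal S$ is closed in $\{0,1\}^\Gamma$ and that $L$ is closed in $\{0,1\}^\Gamma\times Z$.

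The fibres over the points $z_n$ are clopen and have finite height. Hence $K^{(\infty)}=L^{(\omega)}=\mathcal S_1\times Q$. The disjoint open subsets $\{\{i\}\}\times Z$ of $K$ show that $c_{\rm pb}(K^{(\infty)},K)=\mathfrak c$.

**Proof that $c_{\rm pb}(L^{(\omega)},L)=\aleph_0$.** Let $(U_\xi)$ be an uncountable family of open subsets of $L$ meeting $\mathcal S_1\times Q$. The singletons are dense in $\mathcal S_1$, so
$$U_\xi\supset\{(s,z)\in L:i_\xi\in s,\ s\cap H_\xi=\emptyset,\ z\in O_\xi\}.$$
Here $H_\xi$ is finite, $i_\xi\notin H_\xi$, and $O_\xi$ meets $Q$ and belongs to a fixed countable base of $Z$. Passing to an uncountable subfamily, we may assume that $O_\xi=O$ and $|H_\xi|\le d$ for all $\xi$.

Given $r$, choose $n\ge r$ with $z_n\in O$. Then choose infinitely many indices whose points $i_\xi$ lie in one interval of length $1/n$. Among them there is a set $J$ of $r$ indices such that $i_\xi\notin H_\zeta$ for all $\xi,\zeta\in J$. This is clear if infinitely many $i_\xi$ coincide. Otherwise take $N$ indices with distinct $i_\xi$. At most $dN$ ordered pairs of them satisfy $i_\xi\in H_\zeta$. A random $r$-subset therefore contains on average at most $dr(r-1)/(N-1)$ such pairs, which is less than $1$ for large $N$.

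The point $(\{i_\xi:\xi\in J\},z_n)\in L$ lies in $U_\xi$ for all $\xi\in J$. Since $r$ was arbitrary, the family is not point-bounded.

**The space $E$.** Identify $C(\mathcal S_1)$ with $\mathbb R\mathbf 1\oplus c_0(\Gamma)$, where $e_i$ is the indicator of the point $\{i\}$. Let
$$W=\big\{w\in C(\mathcal S_1):\|w\|_\infty\le1,\ \{i:w(\{i\})\ne w(\emptyset)\}\in\mathcal S\big\}.$$
The set $W_0=\{t\,1_s:t\in[-1,1]^\Gamma,\ s\in\mathcal S\}$ is bounded and pointwise compact in $c_0(\Gamma)$, hence weakly compact. Since $W\subset[-1,1]\mathbf 1+2W_0$, the set $W$ is relatively weakly compact.

By the Davis–Figiel–Johnson–Pełczyński theorem [DFJP], there is a reflexive space $E$, continuously included in $C(\mathcal S_1)$, whose unit ball contains $W$. Replace its norm by the equivalent norm $\max\{\|\cdot\|_E,\|\cdot\|_\infty\}$. The unit ball still contains $W$.

**The embedding.** For $f\in C(K)$ and $(s,z)\in L$ put
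$$Tf(s,z)=f(\emptyset,z)\mathbf 1+\sum_{i\in s}\big(f(\{i\},z)-f(\emptyset,z)\big)e_i.$$
Since $\mathcal S$ is closed under taking subsets, $Tf(s,z)\in\|f\|W$. So $\|Tf(s,z)\|_E\le\|f\|$. For $(s,z)\in K$ we also have $\|Tf(s,z)\|_E\ge\|Tf(s,z)\|_\infty\ge|f(s,z)|$.

The function $Tf$ is continuous when $f(\{i\},\cdot)=f(\emptyset,\cdot)$ for all but finitely many $i$, and such $f$ are dense in $C(K)$. By uniform approximation, $Tf$ is always continuous. Thus $T$ is an isometric embedding of $C(K)$ into $C(L,E)$. ∎

By Theorem A(a), this example has $c_{\rm pf}(L^{(\omega)},L)=\mathfrak c$. So $c_{\rm pb}$ and $c_{\rm pf}$ can differ on a perfect kernel.

### (b) Cardinality, weight and spread

Let $\kappa$ be an infinite cardinal. Let $I$ be the set of finite sequences and $B$ the set of infinite sequences of elements of $\kappa$. Give $I\cup B$ the Mrówka topology: points of $I$ are isolated, and a basic neighbourhood of $x\in B$ consists of $x$ and all but finitely many of its initial segments. Let $M$ be the one-point compactification. Then $I$ is dense in $M$, the subspace $B$ is discrete of size $\kappa^{\aleph_0}$, and $M^{(3)}=\emptyset$.

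Obtain $K$ from $M\times[0,1]$ by collapsing $\{x\}\times[0,1]$ to a point for each $x\in M\setminus I$. The equivalence relation is closed, so $K$ is compact Hausdorff. It is perfect because $I\times[0,1]$ is dense in it.

The image of $M\times\{0\}$ is a copy of $M$ and a retract of $K$. Its complement is $X=I\times(0,1]$. By Section 4, $C(K)$ is isomorphic to $C(M)\oplus C_0(X)$.

Put $L=M\sqcup\widehat X$. The space $M$ contains a clopen convergent sequence, so $C(M)\oplus\mathbb R\simeq C(M)$. Therefore
$$C(L)\simeq C(M)\oplus\mathbb R\oplus C_0(X)\simeq C(K).$$

The space $L^{(3)}=L^{(\infty)}=\widehat X$ has weight and spread $\kappa$, and cardinality $\max\{\kappa,\mathfrak c\}$. The cardinality, weight and spread of $K=K^{(\infty)}$ are all at least $\kappa^{\aleph_0}$.

For $\kappa=\beth_\omega$, König's theorem gives $\kappa^{\aleph_0}>\kappa>\mathfrak c$, which proves the first assertion. For $\kappa=\aleph_0$, the perfect kernel of $L$ is metrizable and that of $K$ is not. ∎

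By (8), $C(K)$ embeds into this $C(L)$ with distortion at most $3$. So the finiteness assumption in Theorem A(c) cannot be removed when $m\ge2$.
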